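\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}}
\def\w{\omega} \def\a{\alpha} \def\b{\beta} \def\l{\lambda}
\def\G{\Gamma} \def\S{\Sigma} \def\FF{\mathcal{F}} \def\sm{\setminus}

\begin{document}
\title[Symplectic fillings with a free circle action]{Symplectic fillings with a free circle action and fibered sutured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the analogue, for manifolds with boundary, of Taubes' question on symplectic structures on $N\times S^1$. We show that $N\times S^1$ is a weak symplectic filling if and only if the $3$--manifold $N$ has a sutured structure that is fibered, i.e.\ that is a product or carries a taut foliation of depth one whose interior leaves are the fibers of a fibration over $S^1$. We also determine all $4$--manifolds with a free circle action that are strong fillings or Liouville domains.
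\end{abstract}
\maketitle

\section{Introduction and main results}

A compact symplectic $4$--manifold $(W,\w)$ is a \emph{weak filling} if $\partial W$ carries a positive contact form $\l$ with $\l\wedge\w>0$. We then say that $\w$ \emph{dominates} $\xi=\ker\l$. It is a \emph{strong filling} if we can arrange $d\l=\w|_{\partial W}$, and a \emph{Liouville domain} if in addition $\l$ extends to a primitive of $\w$. The boundary is allowed to be disconnected.

Thurston \cite{Th76} observed that $N\times S^1$ is symplectic when $N$ is a closed fibered $3$--manifold, and Taubes asked about the converse. Friedl and Vidussi proved the converse in \cite{FV11}, and extended it to all circle bundles in \cite{FV13}. We will use their result in the following form.

\begin{theorem}\label{thm:fv}\textbf{\emph{(Friedl--Vidussi)}}
Let $N$ be a closed $3$--manifold and let $\w$ be a symplectic form on $N\times S^1$. Then the K\"unneth component of $[\w]$ in $H^1(N;\R)$ lies in an open fibered cone.
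\end{theorem}

If $N$ has boundary, then $N\times S^1$ is always symplectic, by Gromov's $h$--principle. The meaningful problem is to decide when it is symplectic with convex boundary (cf.\ \cite{EG91}). To our knowledge this has remained open, and we solve it here.

A \emph{sutured structure} on $N$ is a closed $1$--manifold $\G$ that meets every component of $\partial N$ and divides $\partial N$ into surfaces $R_+$ and $R_-$ with common boundary $\G$. When discussing foliations we thicken $\G$ to a union of annuli $A=\G\times[-1,1]$, shrink $R_\pm$ accordingly, and give $N$ corners along $\partial A$. We call $(N,\G)$ \emph{fibered} if $N$ has a smooth cooriented foliation $\FF$ such that:
\begin{enumerate}
\item[(F1)] $\FF$ is tangent to $R_\pm$, its coorientation points inward along $R_-$ and outward along $R_+$, and it is transverse to the intervals of $A$;
\item[(F2)] $\FF$ is taut: every point lies on a transverse arc from $R_-$ to $R_+$;
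\item[(F3)] the leaves in $N\sm(R_+\cup R_-)$ are the fibers of a fibration over $S^1$ or over $\R$.
\end{enumerate}
The base $\R$ corresponds to product sutured manifolds, and the base $S^1$ to foliations of depth one (see \cite{Ga83,AFJ16}). Our main result is the following.

\begin{theorem}\label{thm:weak}
Let $N$ be a $3$--manifold with nonempty boundary. The following are equivalent:
\begin{enumerate}
\item $N\times S^1$ is a weak filling for some symplectic form,
\item $N\times S^1$ is a weak filling for some $S^1$--invariant symplectic form,
\item $N$ has a fibered sutured structure.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\partial N\ne\emptyset$. If $N\times S^1$ is a weak filling, then $\pi_1(N)$ has a free normal subgroup with cyclic quotient. If $\partial N$ consists of tori, then $N\times S^1$ is a weak filling if and only if $N$ fibers over $S^1$.
\end{corollary}

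By work of Lutz \cite{Lu77}, a sutured structure $\G$ determines an $S^1$--invariant contact structure $\xi_\G$ on $\partial N\times S^1$, up to isotopy. We will deduce Theorem \ref{thm:weak} from a statement in which the contact structure is prescribed.

\begin{theorem}\label{thm:sutured}
The manifold $N\times S^1$ has a symplectic form dominating $\xi_\G$ if and only if $(N,\G)$ is fibered. In that case the form can be chosen $S^1$--invariant.
\end{theorem}

The plan of the proof is as follows. Using finite covers and the classification of tight contact structures, we show that every weak filling $N\times S^1$ can be perturbed and enlarged by a collar so that it dominates some $\xi_\G$. This step may change the contact structure. We then close up the filling in such a way that the result is again a product with $S^1$. Theorem \ref{thm:fv} provides a fibration of the closed $3$--manifold, out of which we cut the foliation of $N$.

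Strong fillings are much rarer, and for them we can treat all circle bundles.

\begin{theorem}\label{thm:strong}
Let $N$ be a $3$--manifold with nonempty boundary and let $W\to N$ be an $S^1$--bundle with Euler class $e$. The following are equivalent:
\begin{enumerate}
\item $W$ is a strong filling for some symplectic form,
\item $W$ admits the structure of a Liouville domain,
\item $N$ is a handlebody, or $N=\S\times[0,1]$ where $\S$ is a closed surface of genus $g\geq2$ and $|\langle e,[\S]\rangle|\leq 2g-2$.
\end{enumerate}
\end{theorem}

The manifolds in (3) were known to be Liouville domains. The second family contains McDuff's example with disconnected boundary \cite{McD91}, and is covered by work of Zung and Massoni \cite{Zu24,Ma24}. What is new is that there are no others. Earlier classification results make assumptions on the boundary or on the action. They concern:
\begin{enumerate}
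\item strong fillings of $T^3$, by Wendl \cite{We10},
\item contact structures given by a spinal open book with a planar page, by Lisi, Van Horn-Morris and Wendl \cite{LVW},
\item circle actions that preserve the symplectic form, by Marinkovi\'c and Niederkr\"uger \cite{MN22}.
\end{enumerate}

\begin{remark}
We do not determine which cohomology classes are realized by the forms in Theorem \ref{thm:weak}, and we do not treat weak fillings that are nontrivial circle bundles.
\end{remark}

\subsection*{Convention.} The manifolds $N$ and $W$ and their finite covers are compact, connected and oriented. Circle bundles are principal, and the ball counts as a handlebody. We write $\theta$ for the coordinate on $S^1=\R/2\pi\Z$. The boundary of a disk bundle of self--intersection $n$ has Euler number $n$.

\section{Convex boundaries and finite covers}

\subsection{Collars and caps}
We will use two standard facts without comment. Domination is an open condition on $\w$. Symplectic forms on the two sides of a hypersurface can be glued if they define the same orientation and restrict to the same form on the hypersurface. The next lemma goes back to Eliashberg; see also \cite{NW11}.

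\begin{lemma}\label{lem:collar}
Let $\w$ dominate $\ker\l$ on a component $Y$ of $\partial W$, and let $\w'$ be a closed $2$--form on $Y$ cohomologous to $\w|_Y$. Then $\w$ extends to a symplectic form on $W\cup([0,\infty)\times Y)$ that equals $\w'+d(r\l)$ for large $r$.
\end{lemma}

\begin{proof}
Write $\w'=\w|_Y+d\nu$. Let $\chi(r)$ rise from $0$ to $1$ on $[L,2L]$, with $|\chi'|\leq 2/L$. Half the square of $\w|_Y+d(r\l+\chi\nu)$ is
\[ dr\wedge(\l+\chi'\nu)\wedge(\w|_Y+r\,d\l+\chi\,d\nu).\]
This is positive for $r\leq L$ by domination, and for $r\geq L$ if $L$ is large.
\end{proof}

By Eliashberg \cite{El04} and Etnyre \cite{Et04}, each boundary component of a weak filling can be closed off by its own symplectic cap. We always take these caps to have $b_2^+\geq2$. To achieve this, first join to the component, by a Weinstein $1$--handle, a Stein domain with $b_2^+\geq2$. Recall also that the boundary of a weak filling is tight.

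\subsection{Obstructions from Seiberg--Witten theory}

\begin{theorem}\label{thm:sw}
Let $(Z,\w)$ be a closed symplectic $4$--manifold with $b_2^+(Z)>1$ and canonical class $K$.
\begin{enumerate}
\item An embedded sphere of square zero is trivial in $H_2(Z;\R)$. A connected embedded surface $P$ of square zero and positive genus satisfies $|K\cdot P|\leq-\chi(P)$.
\item There is no splitting $Z=Z_1\cup_YZ_2$ in which both $b_2^+(Z_i)$ are positive, $\w|_Y$ is exact, and $Y$ is a circle bundle over a surface of genus $g$ whose Euler number satisfies $|n|\geq\max\{2g,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Taubes \cite{Ta94,Ta95} the canonical spin$^c$ structure $\mathfrak{s}_\w$ has Seiberg--Witten invariant $\pm1$, while $\mathfrak{s}_\w+x$ has invariant zero if $x\neq0$ and $x\cdot[\w]=0$. Part (1) now follows from \cite[Lemma~5.1]{FS95} and the adjunction inequality \cite{KM94}.

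In (2), if $g=0$ then $Y$ is a spherical space form, and all invariants of $Z$ vanish (see \cite[Section~3.11]{KM07}). If $g>0$, then Ozsv\'ath and Szab\'o \cite[Theorem~2.1]{OS00} show that the invariants of $\mathfrak{s}_\w+x$ add up to zero when $x$ ranges over the image of $H^1(Y;\Z)\to H^2(Z;\Z)$. These classes satisfy $x\cdot[\w]=0$, because $\w|_Y$ is exact. Both conclusions contradict Taubes' theorem.
\end{proof}

A Legendrian knot in a circle bundle is an \emph{untwisted fiber} if, with its contact framing, it is smoothly isotopic to a fiber with the framing given by the fibration. A \emph{vertical torus} is the preimage of a loop in the base.

\begin{lemma}\label{lem:twist}
Let $(W,\w)$ be a weak filling with disconnected boundary. Suppose that a component $Y$ of $\partial W$ is a circle bundle of Euler number $n$ over a surface of genus $g\geq1$, and that $\w$ integrates to zero on all vertical tori. Then $|n|\leq2g-1$, and $Y$ contains no untwisted fiber.
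\end{lemma}

\begin{proof}
If $n\ne0$ the vertical tori span $H_2(Y;\R)$, so $\w|_Y$ is exact. Capping all boundary components and applying Theorem \ref{thm:sw} (2) gives $|n|\leq2g-1$.

Given an untwisted fiber, attach Weinstein $2$--handles along $k$ of its Legendrian push--offs. This performs $(-1)$--surgery on $k$ fibers, and so replaces $Y$ by a circle bundle over the same surface whose Euler number differs from $n$ by $k$. The hypotheses of the lemma still hold. For large $k$ this contradicts the first assertion.
\end{proof}

\subsection{Finite covers}
Let $W\to N$ be a circle bundle. A finite cover of $N$ induces one of $W$, and a finite cover of a weak or strong filling is a filling of the same kind. Covers were used to make Seiberg--Witten invariants vanish by McCarthy \cite{McC01} and, in combination with subgroup separability, by Friedl and Vidussi \cite{FV08,FV13}. We use them to multiply boundary components.

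\begin{lemma}\label{lem:irred}
If $\partial N\neq\emptyset$ and $W$ is a weak filling, then $N$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise $N=N_1\#N_2$ with $\partial N_1\neq\emptyset$ and $N_2\neq S^3$. If $N_2$ is closed, then it has a nontrivial finite cover by geometrization and \cite{He87}. So after passing to a finite cover of $N$ we may assume that there is a separating sphere $S$ with components of $\partial N$ on both sides.

If $\langle e,[S]\rangle\ne0$, capping $W$ contradicts Theorem \ref{thm:sw} (2). If $\langle e,[S]\rangle=0$, then $S$ lifts to a sphere of square zero that is nontrivial in $H_2(W;\R)$. Perturb $\w$ to have nonzero integral on this sphere and cap $W$. This contradicts Theorem \ref{thm:sw} (1).
\end{proof}

\begin{lemma}\label{lem:sep}
Let $N$ be irreducible and let $\S$ be a component of $\partial N$. Then either $\S$ has disconnected preimage in some finite regular cover, or $N$ is a compression body with outer boundary $\S$. In particular, if $N$ is not a handlebody, then some finite regular cover has disconnected boundary.
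\end{lemma}

\begin{proof}
Let $H$ be the image of $\pi_1(\S)$ in $G=\pi_1(N)$. If $H=G$, then $N$ is a compression body, by the loop theorem and \cite[Theorem~10.2]{He76}.

Otherwise pick $g\in G\sm H$. We use the doubling trick of Long and Niblo \cite{LN91}. The double of $N$ along $\S$ has fundamental group $G*_HG$, which is residually finite. The involution $\tau$ exchanging the factors fixes $H$ and moves $g$. Choose a finite quotient $q$ with $q(g)\neq q(\tau g)$. Then $(q,q\circ\tau)$ maps $H$, but not $G$, into the diagonal. In the corresponding cover of $N$ the preimage of $\S$ is disconnected.
\end{proof}

\section{The contact structure on the boundary}

\subsection{Invariant contact structures}
An invariant $1$--form $f\,d\theta+\b$ on $\S\times S^1$ is a positive contact form precisely when
\begin{equation}\label{eq:contact} f\,d\b+\b\wedge df>0.\end{equation}
The set $\G=f^{-1}(0)$ is then cut out transversely and meets every component of $\S$. Conversely, every such function $f$ occurs, and the resulting structure $\xi_\G$ depends up to isotopy only on the regions $R_\pm=\{\pm f\geq0\}$, see \cite{Lu77}. If $\xi_\G$ is tight, then by Giroux's criterion no component of $\G$ bounds a disk, unless it is the only component of $\G$ on a sphere.

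An invariant symplectic form is a form $\a\wedge d\theta+\eta$, where $\a$ and $\eta$ are closed forms on the $3$--manifold with $\a\wedge\eta>0$.

\begin{lemma}\label{lem:crit}
Let $\w=\a\wedge d\theta+\eta$ be symplectic near a boundary component $\S\times S^1$. Write $\eta|_\S=f\sigma$, where $\sigma$ is an area form. Suppose that $\G=f^{-1}(0)$ is nonempty and cut out transversely, and that at no point of $\G$ is $\a|_\S$ a nonpositive multiple of $df$. Then $\w$ dominates $\xi_\G$.
\end{lemma}

\begin{proof}
Choose $\b$ satisfying \eqref{eq:contact}, so that $\b\wedge df>0$ along $\G$. At the points of $\G$ where $df\wedge\a=0$, the hypothesis gives $\b\wedge\a>0$. Hence, if $k$ is a large positive multiple of the function $(df\wedge\a)/\sigma$, we have $(\b+k\,df)\wedge\a>0$ along $\G$.

Let $\chi$ be a $C^0$--small function that is the identity near $0$, and replace $\b$ by $\b+d(k\chi(f))$. The left side of \eqref{eq:contact} changes by $\chi(f)\,dk\wedge df$ and so stays positive. Now $\b\wedge\a>0$ along $\G$. The form $\l=f\,d\theta+\epsilon\b$ is a contact form for all $\epsilon>0$, and
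\[\l\wedge\w=d\theta\wedge(f^2\sigma+\epsilon\,\b\wedge\a)\]
is positive when $\epsilon$ is small.
\end{proof}

\subsection{Tight contact structures on circle bundles}
We need the following part of the classification due to Giroux \cite{Gi01} and Honda \cite[Theorem~2.11]{Ho00b}.

\begin{theorem}\label{thm:gh}\textbf{\emph{(Giroux, Honda)}}
Let $\xi$ be a tight contact structure on a circle bundle of Euler number $n\leq0$ over a surface of genus at least two. After an isotopy, one of the following holds:
\begin{enumerate}
\item $\xi$ is $S^1$--invariant and has an untwisted fiber,
\item $\xi$ is \emph{horizontal}, i.e.\ transverse to the fibers,
\item the restriction of $\xi$ to some fibered solid torus has an overtwisted finite cover.
\end{enumerate}
Moreover, any two horizontal structures are isotopic as unoriented plane fields.
\end{theorem}

The form of (3) is read off from the proof of the classification. The $2g-1-n$ structures without an untwisted fiber are told apart by their restrictions to a fibered solid torus. The two universally tight restrictions give the horizontal structures, and the others are virtually overtwisted by \cite[Proposition~5.1]{Ho00a}.

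In what follows we can ignore coorientations when attaching a collar or a cap to a boundary component, since $-\w$ dominates $\xi$ with the opposite coorientation.

\begin{lemma}\label{lem:novot}
If a circle bundle $W\to N$ is a weak filling, then case \emph{(3)} does not occur on any component of $\partial W$.
\end{lemma}

\begin{proof}
Suppose that the $m$--fold cover of a fibered solid torus is overtwisted. By Lemma \ref{lem:irred}, $N$ is aspherical. Since $3$--manifold groups are good in the sense of Serre (see \cite{AFW15}), the reduction of $e$ modulo $m$ vanishes on some finite cover $N'$. (For $W=N\times S^1$ we can take $N'=N$.) The pull--back of $W$ to $N'$ then has an $m$--fold fiberwise cover. This cover is a weak filling with overtwisted boundary, which is impossible.
\end{proof}

By Kanda \cite{Ka97} and Giroux, a tight contact structure on a $3$--torus is isotopic to the kernel of
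\[\mu_m=\cos(mz)\,dx-\sin(mz)\,dy\]
for some $m\geq1$ and some oriented linear coordinates $(x,y,z)\in(\R/2\pi\Z)^3$.

\begin{lemma}\label{lem:torus}
Let $(W,\w)$ be a weak filling with a boundary component $(T^3,\ker\mu_m)$. Suppose that $[\w|_{T^3}]$ is a multiple of a rational class, and represent it by a constant form $\w'=c\,dx\wedge dy+\kappa\wedge dz$, where $\kappa$ is a combination of $dx$ and $dy$. If some finite cover of $W$ has disconnected boundary, then $c\neq0$.
\end{lemma}

\begin{proof}
Suppose that $c=0$. Choose a rational direction $v$ in the $(x,y)$--plane with $\kappa(v)=0$, so that $\iota_v\w'=0$. Any finite cover of $T^3$ is a circle bundle with fibers in the direction $v$, and $\w$ integrates to zero on its vertical tori. The fibers at a height $z$ where $\mu_m(v)=0$ are untwisted. This contradicts Lemma \ref{lem:twist}.
\end{proof}

\subsection{A model for horizontal contact structures}\label{sec:model}
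Let $\S$ have genus at least two and let $\S'\subset\S$ be a once--punctured torus. By collapsing the complement of $\S'$ and pulling back constant forms from a torus, we find closed $1$--forms $a,b$ supported in $\S'$ with $a\wedge b\geq0$ and $\int a\wedge b=1$. Choose an area form $\sigma$ of total area $1$, and a form $\b_1$ with $d\b_1=\sigma-a\wedge b$. On $\S\times S^1$ put
\[\mu=\cos\theta\,a-\sin\theta\,b,\qquad \Lambda=r_0\,d\theta+\sqrt{2r_0}\,\mu+\b_1.\]
We have $\mu\wedge\partial_\theta\mu=-a\wedge b$, and therefore
\[\Lambda\wedge d\Lambda=r_0\,d\theta\wedge(\sigma+a\wedge b)+O(\sqrt{r_0}).\]
We fix $r_0$ so large that $\Lambda$ is a contact form. Its kernel is horizontal. The next lemma removes the dependence on $\theta$ along a collar.

\begin{lemma}\label{lem:model}
The manifold $[r_0,\infty)\times\S\times S^1$ carries symplectic forms of the following two kinds.
\begin{enumerate}
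\item For any $c>0$, a form that restricts to $d\Lambda+c\sigma$ on $\{r=r_0\}$ and equals $dr\wedge d\theta+c\sigma$ for large $r$.
\item For any $|c|<1$ and any closed $1$--forms $\a_0,\nu$ on $\S$ that vanish on $\S'$ and satisfy $\int\nu\wedge\a_0=1$, a form that restricts to $d\Lambda+\a_0\wedge d\theta+c\sigma$ on $\{r=r_0\}$ and that for large $r$ equals
\[(dr+\a_0)\wedge d\theta+(c+2)\sigma-2\nu\wedge\a_0+2\,dr\wedge\nu.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). Choose $\b_2$ with $d\b_2=\sigma-\nu\wedge\a_0$. For functions $h(r)$ and $u(r)$ let
\[\Omega=(dr+\a_0)\wedge d\theta+c\sigma+d\big(h\mu+hh'\b_1+u\nu+u'\b_2\big).\]
Since $\mu\wedge\a_0=0$ and $\nu\wedge\partial_\theta\mu=0$, expanding the square gives
\begin{equation}\label{eq:square}
\tfrac12\Omega^2=dr\wedge d\theta\wedge\Big((c+hh'+u')\sigma+\big((hh')'\b_1+u''\b_2\big)\wedge(\a_0-h\,\partial_\theta\mu)\Big).
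\end{equation}
Let $h_1(s)$ equal $\sqrt{2s}$ for $s\leq2$, vanish for large $s$, and decrease so slowly that $h_1h_1'\geq-1$. Let $w(s)$ rise from $0$ to $2$ on $[1,2]$. For $L>r_0$ set
\[h(r)=\sqrt L\,h_1(r/L),\qquad u'(r)=w(r/L),\qquad u(r_0)=0.\]
Then $c+hh'+u'\geq c+1>0$, and the last term in \eqref{eq:square} is $O(L^{-1/2})$. So $\Omega$ is symplectic for large $L$, and it has the required form at both ends.

For (1), take $\a_0=0$ and $u=0$, and choose $h_1$ with $h_1h_1'\geq-c/2$.
\end{proof}

\section{The proof of Theorem \ref{thm:sutured}}

\subsection{From a foliation to a filling}
Let $\FF$ satisfy (F1)--(F3). We first construct a closed $2$--form $\eta$ that is positive on $T\FF$ and whose kernel along $A$ is tangent to the intervals. Extend the intervals of $A$ to a fibration of a collar of $A$ by transverse arcs. Pull back a nonnegative $2$--form from the space of these arcs that is positive near $A$ and cut off inside the collar. By (F2), any point not on $A$ lies on a transverse arc from $R_-$ to $R_+$, which we can take to be embedded and disjoint from $A$. This arc has a Thom form that is nonnegative on $T\FF$, positive along the arc, and zero near $A$. A finite sum of all these forms is the desired $\eta$.

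Let $V$ span $\ker\eta$ and be positively transverse to $\FF$. By (F3), away from $R_\pm$ the foliation is defined by a closed $1$--form $\a$ with $\a(V)>0$. So $\a\wedge d\theta+\eta$ is symplectic there.

Push $\partial N$ slightly inward and round the corners. Working in the flow box around $A$, we can arrange that the new boundary is transverse to $V$ except for a quadratic tangency along $\G$, where $V$ points from $R_-$ to $R_+$. In the notation of Lemma \ref{lem:crit} we then have $df(V)>0$ and $\a(V)>0$ along $\G$. Hence $\a\wedge d\theta+\eta$ dominates $\xi_\G$.

\subsection{Closing up a filling}
Now assume that a symplectic form $\w$ on $N\times S^1$ dominates $\xi_\G$. If $N$ is a ball, then $\G$ is connected by tightness and $(N,\G)$ is a product. Otherwise $\partial N$ contains no sphere by Lemma \ref{lem:irred}, and so no component of $\G$ bounds a disk in $\partial N$.

The Euler class of $\xi_\G$ evaluates to $\chi(R_+)-\chi(R_-)$ on $\partial N\times\{\mathrm{pt}\}$, and it is the restriction of $c_1(N\times S^1,\w)$. Hence $\chi(R_+)=\chi(R_-)$. Let $F$ be a connected surface of genus at least two with $\partial F=\G$, and put
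\[\bar N=N\cup_A\big(F\times[-1,1]\big).\]
The boundary of $\bar N$ consists of two connected surfaces $\bar R_\pm=R_\pm\cup F$ of the same genus. Identifying them gives a closed manifold $\hat N$, containing a nonseparating surface $\bar R$. This is a closure in the sense of Kronheimer and Mrowka \cite{KM10}. Let $\rho\in H^1(\hat N;\Z)$ be the class dual to $\bar R$. The following symplectic version of the closure is related to the spine removal surgery of \cite{LVW}.

\begin{proposition}\label{prop:close}
For a suitable identification of $\bar R_+$ with $\bar R_-$ there is a class $\hat\phi\in H^1(\hat N;\Z)$, nonzero on $\bar R$, with the following property. For every large integer $k$, the manifold $\hat N\times S^1$ has a symplectic form with K\"unneth component $\hat\phi+k\rho$ for which $\bar R\times\{\mathrm{pt}\}$ is a symplectic surface.
\end{proposition}

\begin{proof}
After perturbing and scaling $\w$, its K\"unneth component $\phi\in H^1(N;\R)$ is integral.

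We first normalize the boundary. Take coordinates $(s,t)$ near $\G=\{t=0\}$, with $t>0$ on $R_+$ and $ds\wedge dt>0$. Choose $\b$ equal to $(1-t^2)ds$ near $\G$, with $\pm d\b>0$ on the interior of $R_\pm$. This is possible since $R_\pm$ has no closed components. Let $f$ equal $t$ near $\G$, be nondecreasing in $t$, and be locally constant outside the region where $\b=(1-t^2)ds$. Then \eqref{eq:contact} holds. By Lemma \ref{lem:collar} we can assume that $\partial N=\{r=T\}$, and that near $\partial N$
\[\w=\a\wedge d\theta+\eta,\qquad \a=\a_0+d(rf),\qquad \eta=\eta_0+d(r\b).\]
Here $\a_0$ and $\eta_0$ are closed forms on $\partial N$, and we choose $\eta_0$ to vanish near $\G$. Let $V$ span $\ker\eta$, with $\a(V)>0$. For large $T$, the field $V$ points out of $N$ along the interior of $R_+$, and into $N$ along the interior of $R_-$. Near $\G$ replace $r$ by the coordinate $x=r(1-t^2)-T$. Then
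\[\eta=dx\wedge ds,\qquad N=\{x\leq-Tt^2\},\]
and $V$ is a positive multiple of $\partial_t$.

We now build $\bar N$ from $N$ by adding flow lines. We add a forward segment at each point of $R_+$, a backward segment at each point of $R_-$, and the segments $\{\mathrm{pt}\}\times[-1,1]$ of $F\times[-1,1]$. Near $\G$ these fit together as the $t$--lines of the local model, with $F$ corresponding to $x\geq0$. Extend $dx\wedge ds$ to an area form on $F$. Pulling back along the segments extends $\eta$ to a closed form with kernel $V$ on the complement of $N$. It restricts to area forms on $\bar R_\pm$, and these have the same total area because $\int_{\partial N}\eta=0$.

Since $\G$ bounds in $N$, we can extend $\phi$ over $\bar N$ so that it takes the value $1$ on some loop in $F$. Its restrictions to $\bar R_\pm$ are then primitive. So they are matched by an orientation preserving diffeomorphism $\bar R_+\to\bar R_-$, which by Moser's theorem can be taken to preserve area. We use this map to form $\hat N$. Then $\phi$ extends to an integral class $\hat\phi$, and $\eta$ and $V$ descend to $E=\hat N\sm\operatorname{int}N$.

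It remains to extend $\a$. Averaging $-\iota_{\partial_\theta}\w$ over $S^1$ gives a closed $1$--form on $N$ that represents $\phi$ and equals $\a$ near $\partial N$. Extend it to a representative $\hat\a$ of $\hat\phi$ that agrees with $\a$ on a neighborhood $U$ of $\partial N$ in $E$. Choose a function $\tau$ on $\bar N$ that vanishes near $N$, equals $\pm\frac12$ on $\bar R_\pm$, and satisfies $d\tau(V)\geq0$, with strict inequality outside $N\cup U$. We can arrange that $d\tau$ descends to a smooth form on $\hat N$, which then represents $\rho$.

For large $k$ we have $(\hat\a+k\,d\tau)(V)>0$ on $E$. Therefore
\[(\hat\a+k\,d\tau)\wedge d\theta+\eta\]
is a symplectic form on $E\times S^1$. It extends $\w$ and is positive on $\bar R\times\{\mathrm{pt}\}$.
\end{proof}

\subsection{From a filling to a foliation}
We use the following general position theorem; see \cite{Ro74}, \cite[Theorem~4]{Th86} and \cite[Section~9.5]{CC03}.

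\begin{theorem}\label{thm:rt}\textbf{\emph{(Roussarie, Thurston)}}
Let $\FF$ be a smooth cooriented taut foliation of a compact $3$--manifold whose boundary is empty or a union of leaves. Let $P$ be a properly embedded, oriented, $\pi_1$--injective surface, no component of which is a sphere, a disk, or isotopic into a leaf. Then $P$ is isotopic to a surface that is transverse to $\FF$ except at $-\chi(P)$ saddle tangencies.
\end{theorem}

We now finish the proof of Theorem \ref{thm:sutured}. By Proposition \ref{prop:close} and Theorem \ref{thm:fv}, the class $\hat\phi+k\rho$ is fibered for all large $k$. Infinitely many of these classes lie in a single fibered cone, and the closure of that cone contains $\rho$. Fix one of them, and let $\a'$ be a nonsingular closed $1$--form representing it.

The classes $\hat\phi$ and $\rho$ are independent. So $b_2^+(\hat N\times S^1)=b_1(\hat N)\geq2$, and the fibered manifold $\hat N$ is irreducible. The symplectic surface $\bar R\times\{\mathrm{pt}\}$ has square zero, hence $K\cdot\bar R=-\chi(\bar R)$. Applying Theorem \ref{thm:sw} (1) to the components of any surface in $\hat N$ dual to $\rho$, we find that $\rho$ has Thurston norm $-\chi(\bar R)>0$. In particular $\bar R$ is incompressible. On the closed fibered cone the norm is computed by the Euler class of the fibration \cite{Th86}, so
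\begin{equation}\label{eq:euler}\langle e(\ker\a'),[\bar R]\rangle=\chi(\bar R).\end{equation}

The surface $\bar R$ is not isotopic into a fiber, because $[\a']$ is nonzero on it. By Theorem \ref{thm:rt} we can assume that it has only saddle tangencies with the fibration. A saddle contributes $-1$ to the left side of \eqref{eq:euler} if the two coorientations agree there, and $+1$ otherwise. Thus they agree at all saddles, and there is a vector field positively transverse to both $\bar R$ and the fibers. Its flow gives a collar $\bar R\times[-1,1]$ with $\a'(\partial_t)>0$.

Next we spin the fibration along $\bar R$, as in \cite{Ga83,Ag08}. Let $q(t)\geq0$ equal $t^{-2}$ near $0$ and vanish near $\pm1$. Then
\[\zeta=\a'+q(t)\,dt\]
is a nonsingular closed form on $\hat N\sm\bar R$ with integral periods. Near $\bar R$ it has the same kernel as $dt+t^2\a'$. So it defines a smooth foliation $\FF$ of $\hat N$ whose only compact leaf is $\bar R$. As there is no torus leaf, $\FF$ is taut.

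Cut along $\bar R$ to obtain a foliation of $\bar N$. The annuli $A$ are $\pi_1$--injective, since the components of $\G$ are essential in $\bar R_\pm$. Each of them joins $\bar R_-$ to $\bar R_+$, so it is not isotopic into a leaf. By Theorem \ref{thm:rt} we can make $A$ transverse to $\FF$. We claim that $\FF|_N$ satisfies (F1)--(F3).

For (F1), consider a component of $A$. If $\zeta$ has period zero on its core, then it is foliated by circles. Otherwise it has no closed leaf in its interior, so it is foliated as a suspension or as a Reeb annulus. The latter is impossible, because the coorientation points inward along one boundary circle and outward along the other. Thus $\FF$ is transverse to the intervals of a product structure on $A$.

For (F3), choose a vector field on $N^\circ=N\sm(R_+\cup R_-)$ that is tangent to $A$ and on which $\zeta$ takes the value $1$. It is complete, because $q$ is not integrable at $0$. Hence integrating $\zeta$ gives a fibration of $N^\circ$ over $\R/\Pi$ with connected fibers, where $\Pi\subset\Z$ is the group of periods of $\zeta$ on $N^\circ$.

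For (F2), we use that the fibers are connected. If $\Pi\ne0$, any point of $N^\circ$ can be joined to any other by a positive transversal. If $\Pi=0$, any point can be joined in this way to any point on a higher level, and the level tends to $\pm\infty$ at $R_\pm$. In both cases every point lies on a transversal from $R_-$ to $R_+$. This proves Theorem \ref{thm:sutured}. \qed

\section{The proof of Theorem \ref{thm:weak}}

We start with a lemma that creates sutures on a torus.

\begin{lemma}\label{lem:const}
Let $\a\wedge d\theta+\eta$ be a symplectic form with constant coefficients on $[0,1]\times T^2\times S^1$, such that $\a|_{T^2}$ is a nonzero multiple of a rational form. Then there is an $S^1$--invariant symplectic form that agrees with it near $r=0$ and dominates some $\xi_\G$ at $r=1$.
\end{lemma}

\begin{proof}
Choose oriented linear coordinates $(s,y)$ on $T^2$ in which $\a=p_0\,dr+p\,ds$ with $p>0$. Let $k(r)\geq0$ vanish near $0$, and add to $\eta$ the closed form
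\[ d(k\sin y\,ds)+\frac{|p_0|}{p}\,k\,dy\wedge dr.\]
This adds $k(|p_0|-p_0\cos y)\,dr\wedge ds\wedge dy\geq0$ to $\a\wedge\eta$. At $r=1$ the new form $\eta$ restricts to $(c'-k(1)\cos y)\,ds\wedge dy$ for some constant $c'$. If $k(1)>|c'|$, this vanishes transversely along two circles $y=\mathrm{const}$, on which $\a$ is nonzero. Now apply Lemma \ref{lem:crit}.
\end{proof}

The statement to be proved is the following.

\begin{theorem*}
If $\partial N\neq\emptyset$, then the following are equivalent: \emph{(1)} $N\times S^1$ is a weak filling; \emph{(2)} it is a weak filling for an $S^1$--invariant form; \emph{(3)} $N$ has a fibered sutured structure.
\end{theorem*}

\begin{proof}
Theorem \ref{thm:sutured} shows that (3) implies (2), and (2) clearly implies (1). Assume (1). A handlebody has a product sutured structure, so we may suppose that $N$ is not a handlebody. By Lemma \ref{lem:irred} every component $\S$ of $\partial N$ has positive genus. Hence the restriction $H^1(N;\Q)\to H^1(\S;\Q)$ is nonzero. After a perturbation, $[\w]$ is rational and its K\"unneth component $\phi$ is nonzero on every component of $\partial N$.

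By Theorem \ref{thm:sutured} it suffices to attach a collar to each $Y=\S\times S^1$ so that the new boundary has a dominated $S^1$--invariant contact structure. In doing so we are free to rescale $\w$.

\emph{First suppose that $\S$ has genus at least two.} By Theorem \ref{thm:gh} and Lemma \ref{lem:novot}, either $\xi$ is isotopic to an invariant structure and we are done, or it is horizontal.

The class $\phi|_\S$ is a multiple of the dual of a nonseparating curve. So it has a representative $\a_0$ that is supported in a once--punctured torus $\S''$ and is a nonzero constant multiple of $ds$ on an annulus $B\subset\S''$ with coordinates $(s,y)\in S^1\times[-1,1]$. Carry out the construction of Section \ref{sec:model} with $\S'$ disjoint from $\S''$, and with $\sigma$ a constant multiple of $ds\wedge dy$ on $B$. We may assume that $\xi=\ker\Lambda$.

Attach a long collar by Lemma \ref{lem:collar} and divide $\w$ by its length. After rescaling $\a_0$ in the same way, we have
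\[\w|_Y=d\Lambda+\a_0\wedge d\theta+c\sigma\qquad\text{with }|c|<1.\]
Let $\nu=\nu_1(y)\,dy$ be a bump form supported in $B$ with $\int\nu\wedge\a_0=1$, and attach the collar of Lemma \ref{lem:model} (2). Near the new boundary the form is invariant, with
\[\a|_\S=\a_0,\qquad \eta|_\S=(c+2)\sigma-2\nu\wedge\a_0.\]
If the bump is narrow and has a single peak, then $\eta|_\S$ vanishes transversely along two circles $y=\mathrm{const}$ in $B$, and nowhere else. The form $\a_0$ is nonzero on these circles, so Lemma \ref{lem:crit} applies.

\emph{Now suppose that $\S$ is a torus.} We may assume that $\xi=\ker\mu_m$, in linear coordinates $(x,y,z)$ on $\S\times S^1$. Let $\w'=c\,dx\wedge dy+\kappa\wedge dz$ represent $[\w|_Y]$. By Lemmas \ref{lem:sep} and \ref{lem:torus} we have $c\neq0$. The change of coordinates $(x,y,z)\mapsto(x,-y,-z)$ preserves $\mu_m$, so we may assume $c>0$.

The forms $\mu_m+t\,dz$ are contact forms for all $t$, so $\xi$ is isotopic to $\ker(\mu_m+dz)$. By Lemma \ref{lem:collar} we can attach a collar on which, for large $r$, the symplectic form is
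\[\Omega=\w'+dr\wedge dz+d\big(h(r)\mu_m\big)\]
with $h(r)=r$. For an arbitrary function $h$ we have
\[\tfrac12\Omega^2=dr\wedge dz\wedge\big((c+mhh')\,dx\wedge dy+h'\mu_m\wedge\kappa\big).\]
This is positive where $h'\geq0$ and $h$ is large. Since $c>0$, it is also positive where $h$ is bounded and $|h'|$ is small enough. We can therefore let $h$ level off and then decrease slowly to zero. From there on $\Omega=\w'+dr\wedge dz$ has constant coefficients. As $\phi|_\S\neq0$, Lemma \ref{lem:const} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $N\times S^1$ be a weak filling, and let $L$ be a fiber in (F3). It has nonempty boundary, so $\pi_1(L)$ is a free normal subgroup of $\pi_1(N)$, with quotient $\Z$ or $0$.

Suppose that $\partial N$ consists of tori. If the quotient is $0$, then $N$ is a solid torus. Otherwise $L$ is homotopy equivalent to an infinite cyclic cover of $N$. Since $\chi(N)=0$ and $H_2(L)=0$, the finitely generated $\Q[t^{\pm1}]$--module $H_1(L;\Q)$ is torsion, and so has finite dimension. Thus the free group $\pi_1(L)$ has finite rank, and $N$ fibers by Stallings' theorem \cite{St62}.

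Conversely, suppose that $N$ fibers. Choose the monodromy to preserve an area form and to be linear near the boundary. Thurston's form $\a\wedge d\theta+\eta$ then has constant coefficients near the boundary, and Lemma \ref{lem:const} applies.
\end{proof}

\section{Strong fillings with a free circle action}

\subsection{Disconnected boundary}
In this subsection $p\colon W\to N$ is a circle bundle and $(W,\w)$ is a strong filling with disconnected boundary. Let $\S_i$ be the components of $\partial N$. We write $g_i$ for the genus of $\S_i$ and $n_i$ for the Euler number of $Y_i=p^{-1}(\S_i)$. Note that $\sum n_i=0$.

\begin{lemma}\label{lem:mw}
We have $g_i\geq2$ and $|n_i|\leq2g_i-2$. If $n_i\leq0$, then the contact structure on $Y_i$ is isotopic to a horizontal one.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:irred} we have $g_i\geq1$. So some class in $H^1(N;\Z)$ is nonzero on $\S_i$, and in a suitable finite cyclic cover the lifts of $\S_i$ have degree two. Lemma \ref{lem:twist}, applied in that cover, gives $2|n_i|\leq2(2g_i-2)+1$. Hence $|n_i|\leq2g_i-2$. If $g_i=1$, then $Y_i$ is a $3$--torus on which $\w$ is exact, contrary to Lemma \ref{lem:torus}. The last assertion follows from Theorem \ref{thm:gh} and Lemmas \ref{lem:twist} and \ref{lem:novot}.
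\end{proof}

\begin{lemma}\label{lem:diskcap}
Let $I$ be a proper subset of the set of boundary components, with $n_i\leq0$ for $i\in I$. Then there is a closed symplectic manifold that is obtained smoothly from $W$ by gluing the associated disk bundle to each $Y_i$ with $i\in I$, and a cap with $b_2^+\geq2$ to each of the other components.
\end{lemma}

\begin{proof}
Let $i\in I$. If $n_i<0$, then by the uniqueness in Theorem \ref{thm:gh} the contact structure is defined by a connection form. A symplectic cut of its symplectization is the desired disk bundle.

For the components with $n_i=0$, we attach collars and rescale so that $\w|_{Y_i}=\pm d\Lambda_i$, where $\Lambda_i$ and $\sigma_i$ are as in Section \ref{sec:model}. Since $I$ is a proper subset, the map $H^2(N;\R)\to\bigoplus_{i\in I}H^2(\S_i;\R)$ is onto. Hence there is a closed $2$--form on $W$ that restricts to $\pm\sigma_i$ on these components, with the same signs, and vanishes near the components in $I$ with $n_i<0$. Add a small positive multiple of it to $\w$. The components outside $I$ remain weakly convex and can be capped. To those in $I$ with $n_i=0$ we attach the collar of Lemma \ref{lem:model} (1), and perform a symplectic cut at a large value of $r$. This glues in $\S_i\times D^2$.
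\end{proof}

The circle action extends over the disk bundles and fixes their zero sections. We exploit this as Baldridge \cite{Ba04} does for closed manifolds, by finding an essential sphere.

\begin{proposition}\label{prop:product}
The manifold $N$ is diffeomorphic to $\S\times[0,1]$ for a closed surface $\S$.
\end{proposition}

\begin{proof}
We make two observations. Both apply to every finite cover of $N$ as well.

(a) \emph{If $n_1\leq0$ and $n_2\leq0$, then there is no third boundary component.} Otherwise apply Lemma \ref{lem:diskcap} with $I=\{1,2\}$. The preimage of an arc from $\S_1$ to $\S_2$, closed up by two fibers of the disk bundles, is an embedded sphere. A parallel arc shows that it has square zero. It meets the zero section over $\S_1$ once, so it is nontrivial in real homology. This contradicts Theorem \ref{thm:sw} (1).

(b) \emph{If $n_1\leq0$, then no properly embedded disk $D$ with $\partial D\subset\S_1$ separates two of the other boundary components.} Otherwise apply Lemma \ref{lem:diskcap} with $I=\{1\}$. The solid torus $p^{-1}(D)$ and the disk bundle over $\partial D$ form a separating $3$--sphere, with a cap on each side. This contradicts Theorem \ref{thm:sw} (2).

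Since $\sum n_i=0$, we may assume that $n_1\leq0$. By (a), the preimage of $\S_1$ is connected in every finite cover. By Lemma \ref{lem:sep}, $N$ is a compression body with outer boundary $\S_1$. In other words, $N$ is a boundary connected sum of a handlebody and the products $\S_i\times[0,1]$ with $i\ne1$. By (b) there is only one such product. If the handlebody had positive genus, then a double cover of $N$ would be a compression body with two such products, again contrary to (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}
It is clear that (2) implies (1).

Assume (3). If $N$ is a handlebody, then $e=0$. After rounding corners, $W$ is the product of a surface with boundary and an annulus, and so it is a Liouville domain. Otherwise $W=Y\times[0,1]$, where $Y\to\S$ has Euler number $n$ with $|n|\leq2g-2$. By \cite{Go88}, $Y$ is the suspension of a representation $\pi_1(\S)\to\mathrm{PSL}(2,\R)$. If $n\neq0$, this representation preserves no probability measure on the circle. If $n=0$ we choose it to factor through a free group and to have nonelementary image, with the same effect. Thus $Y$ has a smooth cooriented foliation with no invariant transverse measure. For any such $Y$ the product $Y\times[0,1]$ is a Liouville domain, see \cite{Zu24} and \cite[Section~1.1]{Ma24}. Hence (3) implies (2).

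Finally assume (1). If $\partial N$ is disconnected, then (3) follows from Proposition \ref{prop:product} and Lemma \ref{lem:mw}. Suppose then that $\partial N$ is connected and that $N$ is not a handlebody. By Lemmas \ref{lem:irred} and \ref{lem:sep} there is a finite regular cover $N'$ with disconnected boundary. By the previous case $N'=\S\times[0,1]$, with $\S$ of genus at least two.

Some deck transformation $\tau$ exchanges the two boundary components of $N'$. It preserves the orientation, so it acts by $-1$ on $H^2(N';\R)$. The Euler class of the induced bundle $p\colon W'\to N'$ is $\tau$--invariant. It therefore vanishes, and $p^*$ is injective. By Lemma \ref{lem:mw} the contact structure on $\partial W'$ is horizontal. Each boundary component is a deformation retract of $W'$, so
\[c_1(W',\w)=\pm p^*e(T\S)\ne0\in H^2(W';\R).\]
The deck transformation of $W'$ over $\tau$ changes the sign of this class. But it is a symplectomorphism, which is a contradiction. \qed

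\end{document}
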